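\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{mainproblem}{Main Problem}
\newtheorem*{hydproblem}{Hydraulic Problem}
\newtheorem*{refproblem}{Reformulated Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\inl}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\title{Subsonic Euler flows past a thick airfoil with an attached contact discontinuity: existence, uniqueness and non-uniqueness}
\author{Claude}
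\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study steady subsonic Euler flows in a semi-infinite nozzle past a cusped airfoil that sheds a contact discontinuity. The inlet density and velocity and the downstream pressure are prescribed. The airfoil may be thick, the cross-section may change by an amount of order one, and no rate of decay is imposed on the walls. When the boundary slopes are small in the supremum norm, solvability is governed by an explicit one-dimensional problem, and the solution is unique among all subsonic flows with positive horizontal mass flux. For a smooth airfoil the contact curve is $C^{1,1/2}$, and this is optimal. For arbitrary slopes, flows exist until a sonic or stagnation state is approached, and the pressure has a modulus of continuity that does not depend on the distance to these states. Finally, uniqueness is false for general data: we construct two subsonic flows with the same smooth data.
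\end{abstract}

\section{Introduction}

In Prandtl's description of a lifting wing, the streams passing above and below the profile meet at the trailing edge and continue side by side, separated by a vortex sheet. For the two-dimensional steady Euler equations this sheet is a contact discontinuity, and its position is one of the unknowns.

S.-X.~Chen \cite{ChenMach} straightened such a curve by using the stream function as a coordinate. In these coordinates Bae \cite{Bae} proved the stability of a flat subsonic contact discontinuity in a duct. Chen, Huang, Wang and Xiang \cite{CHWX} treated general nozzles under sign conditions on the incoming flow. Chen, Deng and You \cite{CDY} removed these conditions. They obtained a unique flow for every wall amplitude in a maximal interval, at whose finite endpoints the flow approaches a sonic or stagnation state. There is no airfoil in these works, and the entropy and the Bernoulli function are known on each streamline.

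The classical airfoil theory \cite{Bers} concerns potential flows. Euler flows with a vortex line behind a thin airfoil were constructed by Chen, Xin and Zang \cite{CXZ} in a half-plane. The work closest to ours is that of Chen, You and Zang \cite{CYZ}, who placed the airfoil in a semi-infinite nozzle and prescribed the inlet density and velocity. The entropy and the Bernoulli function then depend on the unknown inlet pressure, so the problem is nonlocal. In \cite[Theorem~1]{CYZ} the airfoil is thin, and the wall slopes are small in a $C^{1,\alpha}$ norm with weight $(1+x_1)^\beta$, $\beta>1$. The contact curve is $C^{1,\alpha}$ at the trailing edge for $\alpha<\frac12$, and uniqueness is proved among solutions close to the parallel flow.

In this paper we study the same problem. We remove the thinness of the airfoil, the restriction to nearly constant width, the decay rate, and the smallness of the solution in the uniqueness statement. We also reach the optimal exponent $\frac12$. For slopes of any size we prove an existence theorem analogous to that of \cite{CDY}, and we show by an example that uniqueness cannot hold for all data.

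There are two main new ingredients. The first is a comparison lemma, which controls the pressure through the widths of the stream tubes and replaces integration from infinity. The second is a modulus of continuity for the pressure that survives the loss of ellipticity at both sonic and stagnation states. Regularity up to the sonic state is known for potential flows \cite{WX}, whereas rotational sonic limits have been obtained as weak solutions by compensated compactness \cite{CHW}. From \cite{CYZ} we take the first-order formulation on a slit strip, the use of Meyers' estimate for differences of solutions, and the idea of barriers whose conormal jump has a sign.

We state the problem and the results below. Section~\ref{s:ref} passes to Lagrangian coordinates, Section~\ref{s:lin} contains the linear theory and the analysis of the trailing edge, and Section~\ref{s:mod} proves the modulus of continuity. The nonlinear problem is solved in Section~\ref{s:nl}, and the physical flow is recovered in Section~\ref{s:rec}. Section~\ref{s:non} gives the example.

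\subsection{Statement of the problem}

The walls are graphs $W^-<W^+$ over $[0,\infty)$, with $W^\pm(0)=H^\pm$ and $H^-<0<H^+$. The airfoil lies strictly between the walls and is bounded by graphs $\zeta^-\le\zeta^+$ over $[0,\ell]$ with
\[
\zeta^\pm(0)=0,\qquad \zeta^+(\ell)=\zeta^-(\ell),\qquad (\zeta^+)'(\ell)=(\zeta^-)'(\ell)=k .
\]
On $[0,\ell]$ the two channels have widths $h^\pm=\pm(W^\pm-\zeta^\pm)$. The total width is $h=h^++h^-$ on $[0,\ell]$ and $h=W^+-W^-$ on $[\ell,\infty)$. At infinity we assume only
\begin{equation}\label{e:inf}
(W^\pm)'\to0,\qquad h\to h_\infty\in(0,\infty).
\end{equation}
On $I_0^+=(0,H^+)$ and $I_0^-=(H^-,0)$ we are given $\rho_\inl>0$, $u_{1,\inl}>0$ and $u_{2,\inl}$. At the four endpoints, $u_{2,\inl}/u_{1,\inl}$ equals the slope of the adjoining solid boundary. We are also given $p_0>0$.

For $\gamma>1$, the Euler equations are
\begin{equation}\label{e:euler}
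\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=0,\qquad
\dv\Big(\rho u\Big(\frac{q^2}2+\frac{c^2}{\gamma-1}\Big)\Big)=0,
\end{equation}
where $q=|u|$ and $c^2=\gamma p/\rho$. The Mach number is $M=q/c$.

\begin{mainproblem}
Find a graph $\eta\in C^1([\ell,\infty))$ that leaves the trailing edge with slope $k$ and stays strictly between the walls. In the fluid regions $\Omega^\pm$ above and below the airfoil and this graph, find $U=(\rho,u,p)\in C^1(\Omega^\pm)\cap C(\overline{\Omega^\pm})$, with $\rho,p>0$, such that:
\begin{enumerate}
\item $U$ solves \eqref{e:euler}, $u$ is tangent to the walls, the airfoil and the graph of $\eta$, and $p$ has no jump across that graph;
\item $(\rho,u)=(\rho_\inl,u_\inl)$ at $x_1=0$, and $p\to p_0$ uniformly as $x_1\to\infty$;
\item $\sup M<1$ and $\inf\rho u_1>0$.
\end{enumerate}
\end{mainproblem}

Consider a streamline that enters with pressure $P$ and speed $q_\inl=|u_\inl|$. Entropy and Bernoulli function are conserved along it. At a point where the pressure is $p$, we therefore have
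\begin{equation}\label{e:state}
\rho=\rho_\inl\Big(\frac pP\Big)^{1/\gamma},\qquad
q^2=q_\inl^2+\frac{2\gamma}{\gamma-1}\Big(\frac P{\rho_\inl}-\frac p\rho\Big).
\end{equation}
Put $V(P,p)=1/(\rho q)$, and let $M_\inl$ be the Mach number at $p=P$. The state $(P,p)$ is \emph{admissible} if $q^2>0$ and $M,M_\inl<1$. Its \emph{margin} is $\min\{M,1-M,M_\inl,1-M_\inl\}$. The margin of a flow is the infimum of the margins of its states.

If the pressure is constant across each stream, the streams have widths
\[
\mathcal H^\pm(P,p)=\int_{I_0^\pm}\rho_\inl u_{1,\inl}\,V(P,p)\,dx_2 .
\]
Here and in the next problem, \eqref{e:state} is used with $q_\inl=u_{1,\inl}$. The problem is a version of the quasi-one-dimensional model for several streams \cite{BHH}; see \cite{LWX} for an incompressible counterpart.

\begin{hydproblem}
Find $\bar p^\pm\in C([0,\infty))$, equal on $[\ell,\infty)$ and tending to $p_0$, such that the states $(\bar p^\pm(0),\bar p^\pm(x_1))$ are admissible on all streamlines of the respective stream, and
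\begin{equation}\label{e:hyd}
\mathcal H^\pm(\bar p^\pm(0),\bar p^\pm)=h^\pm\ \text{ on }[0,\ell],\qquad
\sum_\pm\mathcal H^\pm(\bar p^\pm(0),\bar p^\pm)=h\ \text{ on }[\ell,\infty).
\end{equation}
\end{hydproblem}

\subsection{Function spaces and the main results}

Fix $\alpha\in(0,1)\setminus\{\frac12\}$ and set
\[
\nu=\min\{\alpha,\tfrac12\},\qquad \sigma=\frac{\alpha}{1+\alpha}<\nu .
\]
Let $d$ be the minimum of $1$ and the distance to the trailing edge; on the walls we take $d=1$. For $\beta\ge0$ define, as in \cite{CYZ},
\begin{align*}
[v]_{\alpha,\beta}={}&\sup_z\,(1+z_1)^\beta d(z)^{1-\alpha}|Dv(z)|\\
&+\sup_{z\ne z'}\,(1+\min\{z_1,z_1'\})^\beta\min\{d(z),d(z')\}\frac{|Dv(z)-Dv(z')|}{|z-z'|^\alpha},
\end{align*}
and $\|v\|_{\alpha,\beta}=\sup(1+z_1)^\beta|v|+[v]_{\alpha,\beta}$. Norms are taken separately on the upper and lower sides and then added. Put
\[
\kappa(\beta)=\|u_{2,\inl}\|_{C^{1,\alpha}}+\sum_\pm\big(\|(W^\pm)'\|_{\alpha,\beta}+\|(\zeta^\pm)'\|_{\alpha,\beta}\big).
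\]
For an arbitrary $K\ge1$, let $\mathscr D_K$ be the class of data as above with
\[
\kappa(0),\ \|\rho_\inl\|_{C^{1,\alpha}},\ \|u_{1,\inl}\|_{C^{1,\alpha}},\ p_0,\ |H^\pm|\le K,\qquad
\rho_\inl,\ u_{1,\inl},\ p_0,\ |H^\pm|,\ \ell\ge K^{-1}.
\]
There is no upper bound on $\ell$. We call $(W^\pm)'$, $(\zeta^\pm)'$ and $u_{2,\inl}/u_{1,\inl}$ the \emph{slopes}, and we let $\eps$ be the supremum of their absolute values.

\begin{theorem}[Existence and unconditional uniqueness]\label{t:main}
For $K\ge1$ and $\delta>0$ there are $\eps_0,C>0$, depending only on $K,\delta,\alpha,\gamma$, such that the following hold for all data in $\mathscr D_K$ with $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If the Hydraulic Problem has a solution with margin at least $\delta$, then the Main Problem has exactly one solution. Its margin is at least $\delta/2$, and $|p-\bar p^\pm(x_1)|\le C\eps^\sigma$ in $\Omega^\pm$. Moreover $\|U\|_{\nu,0}\le C$, and for every $\beta\ge0$,
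\begin{equation}\label{e:main}
\|u_2\|_{\nu,\beta}+[p]_{\nu,\beta}+\|\eta'\|_{\nu,\beta}\le C_\beta\,\kappa(\beta).
\end{equation}
\item[(b)] Conversely, if the Main Problem has a solution with margin at least $\delta$, then the Hydraulic Problem has one with margin at least $\delta/2$.
\item[(c)] If all slopes are at least $k$ and not all equal $k$, then every solution satisfies
\[
\liminf_{x_1\downarrow\ell}\,(x_1-\ell)^{-1/2}\big(\eta'(x_1)-k\big)>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem~1]{CYZ}. Under the hypotheses there, $\bar p^\pm\equiv p_0$ solves \eqref{e:hyd} up to $O(\kappa(\beta))$, so Lemma~\ref{l:hyd} gives an exact solution. For $\beta>1$, the bounds of \cite{CYZ} on $p-p_0$ and $\eta-\eta_\infty$ follow by integrating \eqref{e:main} along streamlines.

The Hydraulic Problem is invariant under stretching of $x_1$. Hence (a) applies to every sufficiently stretched copy of any configuration with $u_{2,\inl}=0$ that has a hydraulic solution with positive margin, whatever the thickness of the airfoil.

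Part (c) applies to straight walls, $u_{2,\inl}=0$, $\ell=1$ and $\zeta^\pm=\tau x_1^2(-1\pm\frac14(1-x_1)^2)$ with small $\tau>0$. Thus the exponent $\frac12$ is optimal even for polynomial airfoils.
\end{remark}

Given data $\mathcal D$ and $t\in[0,1]$, let $\mathcal D_t$ be obtained by multiplying $W^\pm-H^\pm$, $\zeta^\pm$ and $u_{2,\inl}$ by $t$. The parallel flow for $\mathcal D_0$ is subsonic if
\begin{equation}\label{e:back}
\sup\rho_\inl u_{1,\inl}^2<\gamma p_0 .
\end{equation}

\begin{theorem}[Data of arbitrary size]\label{t:large}
Let $\mathcal D\in\mathscr D_K$.
\begin{enumerate}
\item[(a)] There is $C=C(K,\alpha,\gamma)$ such that every solution of the Main Problem, whatever its margin, satisfies
\[
|p(x)-p(x')|\le C\big|\log|x-x'|\big|^{-1/18},\qquad x,x'\in\Omega^\pm,\quad |x-x'|\le\tfrac12 .
\]
\item[(b)] Assume \eqref{e:back}. Then either the Main Problem is solvable for every $\mathcal D_t$, $0\le t\le1$, or there is $t_*\in(0,1]$ with the following property. The problem is solvable for all $t<t_*$, and along a sequence of solutions with $t_n\to t_*$ we have $\sup M\to1$ or $\inf M\to0$.
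\end{enumerate}
\end{theorem}

The second alternative does occur. By \eqref{e:apriori} below, $\rho q$ is bounded in terms of $p_0$ and the inlet data, so a sufficiently narrow throat admits no solution.

\begin{theorem}[Non-uniqueness]\label{t:non}
For every $\gamma>1$ there are data, smooth on each side, for which the Main Problem has at least two solutions. They can be chosen to satisfy \eqref{e:back}, with $\zeta^-<\zeta^+$ on $(0,\ell)$, $u_{2,\inl}=0$, walls that are horizontal for large $x_1$, and $\eps$ arbitrarily small.
\end{theorem}

In particular, no threshold $\eps_0$ independent of $(K,\delta)$ gives uniqueness. The example has a sheared inlet flow. We do not know whether uniqueness can fail when the inlet states are piecewise constant.

Throughout, $C$ and $c_0$ denote large and small positive constants that may change from line to line.

\section{Reformulation of the Main Problem}\label{s:ref}

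\subsection{The Euler--Lagrange transformation}

Let $y=(x_1,\psi(x))$, where $\nabla\psi=(-\rho u_2,\rho u_1)$ and $\psi=0$ on the airfoil. Put $m_\pm=\int_{I_0^\pm}\rho_\inl u_{1,\inl}$, $I^+=(0,m_+)$, $I^-=(-m_-,0)$ and $I=I^+\cup I^-$. The flow regions, the contact curve and the trailing edge become
\[
D^\pm=(0,\infty)\times I^\pm,\qquad \Gamma=(\ell,\infty)\times\{0\},\qquad e_*=(\ell,0).
\]
The slit strip $D=D^+\cup\Gamma\cup D^-$ is simply connected. The two faces of the slit count as different parts of $\partial D$. We write $C(\overline D)$ for the bounded functions that are continuous on each $\overline{D^\pm}$ and have no jump on $\Gamma$. We also set $D_\xi=D\cap\{|y_1-\xi|<1\}$ and $D_\xi^\pm=D_\xi\cap D^\pm$.

Let $w=u_2/u_1$ and $P(y_2)=p(0,y_2)$, and regard the inlet data as functions of $y_2$. By \cite[Sections~2 and~6]{CYZ}, the Euler equations are equivalent to \eqref{e:state} together with
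\begin{equation}\label{e:cons}
\partial_{y_1}\big(V\sqrt{1+w^2}\big)=w_{y_2},\qquad \partial_{y_1}u_2+p_{y_2}=0,\qquad u_2=\frac{qw}{\sqrt{1+w^2}} .
\end{equation}
Integrating the first equation gives
\begin{equation}\label{e:width}
\int_{I^\pm}V\sqrt{1+w^2}\,dy_2=h^\pm\quad(y_1\le\ell),\qquad \int_IV\sqrt{1+w^2}\,dy_2=h\quad(y_1\ge\ell).
\end{equation}

The total pressure
\[
\Pi=p\big(1+\tfrac{\gamma-1}2M^2\big)^{\gamma/(\gamma-1)}=P\big(1+\tfrac{\gamma-1}2M_\inl^2\big)^{\gamma/(\gamma-1)}
\]
depends only on $P$ and $y_2$. A state is admissible exactly when $M_\inl<1$ and $\Pi/C_\gamma<p<\Pi$, where $C_\gamma=(\frac{\gamma+1}2)^{\gamma/(\gamma-1)}$. Since $p\to p_0$ on every streamline, every solution satisfies
\begin{equation}\label{e:apriori}
p_0/C_\gamma\le p\le C_\gamma p_0,\qquad C^{-1}\le\rho,c\le C,
\end{equation}
with $C$ depending only on $\gamma$, $p_0$ and the bounds for $\rho_\inl$. In particular, $w$ is bounded and the margin is positive.

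At admissible states, differentiation of \eqref{e:state} gives $q_p=-V$ and
\begin{equation}\label{e:mono}
V_p=\frac{1-M^2}{\rho^2q^3}>0,\quad
V_P=-V\,\frac{2c_\inl^2-q_\inl^2-q^2}{2\gamma Pq^2}<0,\quad
\Pi_P=\frac\Pi P\,\frac{2-M_\inl^2}{2+(\gamma-1)M_\inl^2}>0 .
\end{equation}
Here $c_\inl^2=\gamma P/\rho_\inl$. The sign of $V_P$ uses $q<c_\inl$, which follows from Bernoulli's law, $q<c$ and $q_\inl<c_\inl$.

\subsection{Reduction to an elliptic problem}

Set $a=V_p\sqrt{1+w^2}$, $b=q(1+w^2)^{-3/2}$ and $\lambda=Vw/\sqrt{1+w^2}$. By the chain rule in $y_1$, \eqref{e:cons} reads
\begin{equation}\label{e:ab}
w_{y_2}-\lambda w_{y_1}=a\,p_{y_1},\qquad p_{y_2}-\lambda p_{y_1}=-b\,w_{y_1}.
\end{equation}
With $\nabla^\perp=(-\partial_{y_2},\partial_{y_1})$, this is the system of \cite{CYZ}:
\begin{equation}\label{e:sys}
\nabla^\perp p=A\nabla w,\qquad A=\frac1a\begin{pmatrix}ab+\lambda^2&-\lambda\\-\lambda&1\end{pmatrix}.
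\end{equation}

The slopes define a continuous function $g$ on $\partial D$. Let $g'$ be its tangential derivative, and put
\[
|g|_\xi=\sup\{|g|+d^{1-\sigma}|g'|:\ y\in\partial D,\ |y_1-\xi|<2\}.
\]
Apply the inequality $\|f'\|_\infty\le C\|f\|_\infty^{\sigma}\|f\|_{C^{1,\alpha}}^{1-\sigma}$ on intervals of fixed length, and to $g-k$ on rescaled dyadic intervals near $e_*$. This gives
\begin{equation}\label{e:g}
|g|_\xi\le C\eps^\sigma,\qquad |g|_\xi\to0\quad(\xi\to\infty).
\end{equation}
There is an extension $\tilde g\in C(\overline D)$ with $|\tilde g|+d^{1-\sigma}|\nabla\tilde g|\le C|g|_\xi$ in $D_\xi$. In polar coordinates at $e_*$, take $k+\sum_\pm(g^\pm(\ell-r)-k)(\pm\vartheta/\pi)_+$. At an inlet corner, add the two boundary functions and subtract their common value. Elsewhere extend along normals, and patch the pieces by a partition of unity.

\begin{refproblem}
Find $w,p\in C(\overline D)\cap H^1_{\rm loc}(D)$, with positive margin and $\sup_\xi\|\nabla w\|_{L^2(D_\xi)}<\infty$, such that \eqref{e:sys} holds, $w=g$ on $\partial D$, and $p\to p_0$ uniformly.
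\end{refproblem}

The Main Problem assumes no gradient bound up to the boundary, so the following requires a proof.

\begin{lemma}\label{l:equiv}
Every solution of the Main Problem solves the Reformulated Problem.
\end{lemma}
\begin{proof}
Write $x_2=\varphi(y)$. Then $\varphi$ is locally Lipschitz in $D$ and $\nabla\varphi=(w,V\sqrt{1+w^2})$. Since $p$ has no jump, $\dv(u_2,p)=0$ weakly in $D$. Let $\Delta$ denote a difference quotient in $y_1$. Averaging $a,b,\lambda$ over the segment between the two values of $(w,p)$ gives $\Delta(u_2,p)=\tilde A\nabla\Delta\varphi$. The matrix $\tilde A$ has the form \eqref{e:sys} with the averaged coefficients, so it is uniformly elliptic. Caccioppoli's inequality for $\Delta\varphi$ gives $w\in H^1_{\rm loc}(D)$, and then \eqref{e:sys} gives $p\in H^1_{\rm loc}(D)$.

Thus $\dv(A\nabla w)=0$ in $D$. For a cutoff $\chi(y_1)$ and $\tau>0$, the functions $\chi^2(\pm(w-\tilde g)-\tau)_+$ have compact support in $D$. Testing with them and letting $\tau\to0$ gives the energy bound.
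\end{proof}

\section{The linear problem and regularity}\label{s:lin}

The first lemma is a variant of \cite[Lemma~4.3]{CYZ}.

\begin{lemma}\label{l:lin}
Let $A$ be measurable and symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. There are $s\in(2,\frac2{1-\sigma})$, $c_0$ and $C$, depending only on $\Lambda,K,\alpha$, with the following property. If $|g|_\xi$ and $\|F\|_{L^s(D_\xi)}$ are bounded in $\xi$, then
\[
\nabla^\perp p=A\nabla w+F\ \text{ in }D,\qquad w=g\ \text{ on }\partial D
\]
has a solution with $\sup_\xi\|\nabla w\|_{L^2(D_\xi)}<\infty$, unique up to a constant in $p$. It satisfies
\begin{equation}\label{e:lin}
\sup_{D_\xi}|w|+\osc_{D_\xi^\pm}p+\|(\nabla w,\nabla p)\|_{L^s(D_\xi)}
\le C\sup_{\xi'\ge0}e^{-c_0|\xi-\xi'|}\big(|g|_{\xi'}+\|F\|_{L^s(D_{\xi'})}\big).
\end{equation}
If $F=0$, then $\inf g\le w\le\sup g$.
\end{lemma}
\begin{proof}
After subtracting $\tilde g$ and changing $F$, we may assume $g=0$. Test $\dv(A\nabla w+F)=0$ with $\chi^2w$, where $\chi=e^{-2c_0|y_1-\xi|}$. For small $c_0$, Poincar\'e's inequality on vertical segments absorbs the derivative of the weight, and $\|\chi\nabla w\|_{L^2}\le C\|\chi F\|_{L^2}$. This gives uniqueness, and also existence by truncation of $F$. For the original problem with $F=0$, the same test with $(w-\sup g)_+$ and $(\inf g-w)_+$ gives the maximum principle.

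Extend $w$ and $F$ by zero. Every point outside $D$ lies on a ray outside $D$, so the Sobolev--Poincar\'e inequality holds uniformly on balls centred on $\partial D$. Caccioppoli's inequality and Gehring's lemma \cite[Chapter~V]{Gia} then give Meyers' estimate
\begin{equation}\label{e:meyers}
\Big(\fint_{B_r}|\nabla w|^s\Big)^{1/s}\le C\Big(\fint_{B_{2r}}|\nabla w|^2\Big)^{1/2}+C\Big(\fint_{B_{2r}}|F|^s\Big)^{1/s}
\end{equation}
for $2<s\le s_1(\Lambda)$, with $C=C(\Lambda)$. The function $p$ exists because $D$ is simply connected. Morrey's inequality on the rectangles $D_\xi^\pm$ completes the proof.
\end{proof}

The same weighted test shows that, when $F=0$, the gradient decays exponentially along any straight channel on whose sides $w=0$. The decay length is comparable to the width of the channel.

We also use local Schauder estimates. If $A$ and $F$ are $C^\mu$ on each side of a straight interface, weak solutions satisfy $C^{1,\mu}$ estimates in the interior, at a flat boundary with $C^{1,\mu}$ data \cite[Section~8.11]{GT}, and up to the interface from each side \cite{CD}.

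\begin{proposition}\label{p:reg}
Let $(w,p)$ solve the Reformulated Problem with margin at least $\delta$. Then $w,p\in C^1(\overline{D^\pm}\setminus\{e_*\})$ and $|\nabla w|+|\nabla p|\le Cd^{\nu-1}$. If $\eps\le\eps_0(K,\delta)$, then
\begin{equation}\label{e:reg}
\|w\|_{\nu,\beta}+[p]_{\nu,\beta}\le C_\beta\,\kappa(\beta)\qquad(\beta\ge0).
\end{equation}
If $g\ge k$ and $g\not\equiv k$, then $\liminf_{r\downarrow0}r^{-1/2}(w(\ell+r,0)-k)>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:lin}, $w$, $p$ and hence $A$ are bounded in $C^\mu(\overline{D^\pm})$, where $\mu=1-2/s<\nu$. We regard $\dv(A\nabla w)=0$ as a linear equation. Let $\mathcal N$ be the sum of $\sup|w|$ and $\|g\|_{\alpha,0}$, both taken over a unit neighbourhood of the point considered. By \eqref{e:lin}, $\mathcal N\le C_\beta\kappa(\beta)(1+y_1)^{-\beta}$. The Schauder estimates apply away from the inlet corners and $e_*$.

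\step{Step 1. The inlet corners.}
Near a corner, $\tilde g\in C^{1,\alpha}$. The function $z=w-\tilde g$ vanishes on both sides and solves $\dv(A\nabla z+F)=0$, where $F$ is $A\nabla\tilde g$ minus its value at the corner. A linear map turns the operator frozen at the corner into the Laplacian on a sector of opening $\omega\le\pi-c_0$. Let $\Phi(r)=\int_{B_r}|\nabla z|^2$. Comparison with the harmonic replacement gives
\[
\Phi(r')\le C\big((r'/r)^{2\pi/\omega}+r^{2\mu}\big)\Phi(r)+C\mathcal N^2r^{2+2\mu},\qquad r'<r .
\]
By Campanato's iteration \cite[Chapter~III, Lemma~2.1]{Gia}, $\Phi(r)\le C\mathcal N^2r^{2+2\mu'}$ whenever $0<\mu'\le\mu$ and $\mu'<\pi/\omega-1$. Rescaled Schauder estimates on annuli now bound $w$ in $C^{1,\mu'}$ up to the corner by $C\mathcal N$.

Consequently $P$ is Lipschitz, and so is $A$ away from $e_*$. If $\eps$ is small, $A$ is nearly diagonal and $\omega$ is close to $\pi/2$. The argument can then be repeated with $\mu=\mu'=\nu$.

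\step{Step 2. Barriers at the trailing edge.}
Rescaled Schauder estimates and the Lipschitz bound for $P$ give $|\nabla A|\le Cd^{\mu-1}$. On each side use the coordinates $(y_1-\ell+\lambda y_2,\sqrt{ab}\,y_2)$, with $a,b,\lambda$ evaluated at $e_*$ from that side. The two maps agree on $y_2=0$. Let $(r,\vartheta)$, $|\vartheta|<\pi$, be the new polar coordinates. The new matrix satisfies $|A-\varkappa^\pm\mathrm{Id}|+r|\nabla A|\le Cr^\mu$, with constants $\varkappa^\pm>0$.

For $0<\tau<\frac12+\mu$, $\tau\ne\frac12$, put
\[
Z=r^{1/2}\cos\frac\vartheta2,\qquad Y=r^\tau\Big(5\,\frac{\cos\tau\vartheta}{\cos\tau\pi}-1-|\vartheta|\Big).
\]
On the slit, $Z=0$ and $Y=(4-\pi)r^\tau$. For the frozen operator, $Z$ is a solution with no conormal jump, while
\[
\Delta Y=-\tau^2(1+|\vartheta|)r^{\tau-2}\ \text{ off }\Gamma,\qquad
[\varkappa\,\partial_2Y]=-(\varkappa^++\varkappa^-)r^{\tau-1}\ \text{ on }\Gamma .
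\]
Passing to the true operator adds errors $O(r^{\mu-2}(r^\tau+r^{1/2}))$ off $\Gamma$ and $O(r^{\mu-1}(r^\tau+r^{1/2}))$ on $\Gamma$. These are of lower order. Hence $Y$ and $Y\pm Z$ are weak supersolutions in a fixed disc $r<r_0$.

If $\alpha<\frac12$, take $\tau=\alpha$; then $Y\ge(4-\pi)r^\alpha$. If $\alpha>\frac12$, take $\frac12<\tau<\min\{\alpha,\frac12+\mu\}$. In that case $Y\ge c_0r^\tau$ near the slit and $Z$ dominates $|Y|$ elsewhere, so $c_0r^\tau\le Y+Z\le Cr^{1/2}$ for small $r$. Since $|g-k|\le C\mathcal Nr^\alpha$, comparison with $C\mathcal NY$ or $C\mathcal N(Y+Z)$ gives
\[
|w-k|\le C\mathcal Nr^\nu .
\]
Rescaled Schauder estimates yield $|\nabla w|+|\nabla p|\le C\mathcal Nr^{\nu-1}$, so $A\in C^\nu(\overline{D^\pm})$. Applying them once more with exponent $\nu$, and using Step~1, we obtain \eqref{e:reg}.

\step{Step 3. The lower bound.}
If $g\ge k$ and $g\not\equiv k$, then $w>k$ in $D$ by the strong maximum principle. Take $\frac12<\tau<\frac12+\mu$. The subsolution $Z-Y$ is negative on and near the slit. Hence $w-k\ge c_0(Z-Y)$ on the boundary of the slit disc, and therefore inside it. On $\Gamma$ we have $Y<0$ and $Z=r^{1/2}$.
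\end{proof}

\section{An estimate independent of the margin}\label{s:mod}

In this section, constants depend only on $K,\alpha,\gamma$.

\begin{proposition}\label{p:mod}
Every solution of the Reformulated Problem satisfies
\[
|p(y)-p(y')|\le C\big|\log|y-y'|\big|^{-1/18},\qquad y,y'\in\overline{D^\pm},\quad|y-y'|\le\tfrac12 .
\]
\end{proposition}
\begin{proof}
We run De Giorgi's iteration with the Jacobian of $(p,w)$ as the energy density. Coefficients are differentiated only along streamlines, so no bound on $P'$ is needed.

\step{Step 1. The structure of the system.}
By \eqref{e:ab}, \eqref{e:apriori} and $|w|\le\sup|g|$,
\[
J:=\nabla^\perp p\cdot\nabla w=a\,p_{y_1}^2+b\,w_{y_1}^2\ge c_0\Big(\frac{1-M^2}{M^3}p_{y_1}^2+Mw_{y_1}^2\Big).
\]
Let $\Theta(M)$ be a smooth cutoff, equal to $0$ for $M\le\frac14$ and to $1$ for $M\ge\frac12$. The vector $\mathbf e=\Theta(M)(1,\lambda)$ is bounded, and
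\begin{equation}\label{e:struct}
|\nabla p-\mathbf e\,p_{y_1}|+|\mathbf e_{y_1}|+|\mathbf e||w_{y_1}|+(p-\Pi/C_\gamma)^{1/2}|p_{y_1}|\le C\sqrt J .
\end{equation}
The first term is bounded by \eqref{e:ab}, since $b\le CM$ and $|\lambda|\le C/M$. For the second, note that $\Theta'$ is supported in $[\frac14,\frac12]$ and that $V_p\le C(1-M^2)$ where $\Theta\ne0$. The third is immediate. The last follows from $p-\Pi/C_\gamma\le C(1-M^2)$.

Let $f=(\pm(p-t))_+$ with $|t|\le C$, and put $J_f=J\mathbf 1_{\{f>0\}}$. Suppose that $f$ has oscillation $o$ on a horizontal segment $S$. Then $p$ crosses an interval of length $o$ within $\{f>0\}$, while $\Pi$ is constant on $S$. Integrating the last term of \eqref{e:struct} gives $o^{3/2}\le C\int_S\sqrt{J_f}$. Thus
\begin{equation}\label{e:line}
\osc_Sf\le C\Big(|S|\int_SJ_f\,dy_1\Big)^{1/3}.
\end{equation}

\step{Step 2. A Poincar\'e inequality.}
Let $R\subset D^\pm$ be a rectangle with sides comparable to $r\le1$. Let $f_R$ be the mean of $f$ over $R$, and put $\mathcal E=\int_RJ_f$. Let $o(y_2)$ be the oscillation of $f$ on a horizontal section. By \eqref{e:line}, $\fint o\,dy_2\le C\mathcal E^{1/3}$.

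Put $\bar f(y_2)=\int\chi f\,dy_1$, where $\chi(y_1)$ is a bump function of integral one on the base of $R$. By \eqref{e:struct}, $f_{y_2}=\Theta\lambda f_{y_1}+O(\sqrt{J_f})$. On each section,
\[
\int\chi\Theta\lambda f_{y_1}\,dy_1=-\int(f-\min f)\,(\chi\Theta\lambda)_{y_1}\,dy_1,
\]
and $f-\min f$ vanishes wherever $f$ does. Hence $|\bar f'|\le Co/r+C\fint\sqrt{J_f}\,dy_1$. It follows that $\fint_R|f-f_R|\le C(\mathcal E^{1/3}+\mathcal E^{1/2})$. As $f$ is bounded, we get $\fint_R|f-f_R|\le C\mathcal E^{1/3}$.

Consider the measure $\mathfrak m=r^{-2}dy+r^{-1}ds+|dg|$, where $ds$ is arc length on $\partial D\cup\Gamma$. Each dyadic subrectangle $R'$ of generation $n$ has $\mathfrak m(\overline{R'})\le C2^{-n\alpha}$. Let $f_n$ equal $f_{R'}$ on each $R'$. Then
\[
\int_{\overline R}|f_{n+1}-f_n|^6d\mathfrak m\le C2^{-n\alpha}\sum_{R'}\Big(\int_{R'}J_f\Big)^2\le C2^{-n\alpha}\mathcal E^2 .
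\]
Since $f$ is continuous, $f_n\to f$ uniformly, and summation gives
\begin{equation}\label{e:poin}
\|f-f_R\|_{L^6(\overline R,\mathfrak m)}\le C\Big(\int_RJ_f\Big)^{1/3}.
\end{equation}

\step{Step 3. Energy estimates.}
Fix $y^0\in\overline{D^\pm}$, and let $Q_r$ be the open square with centre $y^0$ and side $2r$. We take $r\le r_0$, where $r_0$ is small compared with $1$, $\ell$ and $m_\pm$. Put $G_r=Q_r\cap D$ if $Q_r$ meets $\Gamma$, and $G_r=Q_r\cap D^\pm$ otherwise. If $G_r$ borders both faces of the slit, then $e_*\in Q_r$. In all cases, therefore, $g$ oscillates by at most $Cr^\alpha$ on the part of $\partial D\cap Q_r$ bordering $G_r$.

Let $0\le\chi\in C_c^\infty(Q_r)$ and $|k_0|\le C$. Apply Stokes' formula to $\nabla^\perp f\cdot\nabla(\chi(w-k_0))$ on each side, as Proposition~\ref{p:reg} allows. The terms on $\Gamma$ cancel. Using $\nabla f=\mathbf ef_{y_1}+O(\sqrt{J_f})$, we obtain
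\begin{equation}\label{e:stokes}
\int_{G_r}\chi J_f\le\int_{\partial D}f\,|d(\chi(g-k_0))|+C\int_{G_r}|\nabla\chi|\sqrt{J_f}
+\Big|\int_{G_r}f_{y_1}(w-k_0)\,\mathbf e^\perp\!\cdot\nabla\chi\Big| .
\end{equation}
Replace $\chi$ by $\chi^2$, where $0\le\chi\le1$ and $|\nabla\chi|^2+|\nabla^2\chi|\le B/r^2$ with $B\ge1$. Integrate the last term by parts in $y_1$, keeping the boundary term on the inlet. By \eqref{e:struct} and Young's inequality,
\begin{equation}\label{e:cacc}
\int_{G_r}\chi^2J_f\le CB\,\mathfrak m\big(\overline{G_r}\cap\operatorname{supp}\chi\cap\{f>0\}\big).
\end{equation}
The choice $f=p$ shows that $\mathcal E(r):=\int_{G_r}J\le C$ for $r\le r_0/2$.

Next use \eqref{e:stokes} with $f=p$, with $\chi=1$ on $Q_{r/2}$, and with $k_0$ a value of $g$ on the boundary of $G_r$, if there is one. The boundary term is at most $Cr^\alpha$. In the last term, integrate by parts on each horizontal segment of $G_r\setminus Q_{r/2}$, after subtracting from $p$ its value at the left endpoint. No endpoint terms remain, and \eqref{e:line} gives
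\[
\mathcal E(r/2)\le Cr^\alpha+C\big(\mathcal E(r)-\mathcal E(r/2)\big)^{1/3}.
\]
Among the dyadic radii between $2r$ and $\sqrt r$, one has energy increment at most $C/|\log r|$. Therefore, for small $r$,
\begin{equation}\label{e:decay}
\mathcal E(r)\le C|\log r|^{-1/3}.
\end{equation}

\step{Step 4. Iteration.}
Replacing $r$ by $r/8$ if necessary, we may assume that the distance from $y^0$ to $\Gamma$ in the maximum norm is either at least $r$ or at most $r/8$. For $r/2\le r'\le r$, the set $G_{r'}$ is then one rectangle with sides comparable to $r$, or two such rectangles sharing a segment of $\Gamma$ of length at least $r/4$. By \eqref{e:poin}, which also compares the two means along that segment, there is a constant $t$ with
\[
\|p-t\|_{L^6(\overline{G_r},\mathfrak m)}\le C\mathcal E(r)^{1/3}.
\]
For $0<\tau\le1$ put
\[
r_n=\tfrac r2(1+2^{-n}),\qquad t_n=t+(2-2^{-n})\tau,\qquad \mathfrak m_n=\mathfrak m(\overline{G_{r_n}}\cap\{p>t_n\}).
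\]
Then $\mathfrak m_0\le C\tau^{-6}\mathcal E(r)^2$. Apply \eqref{e:cacc} and \eqref{e:poin} to $(p-t_n)_+$, whose means on the rectangles of $G_{r_{n+1}}$ are at most $C\mathfrak m_n$. This gives
\[
2^{-n}\tau\,\mathfrak m_{n+1}^{1/6}\le C(4^n\mathfrak m_n)^{1/3},\qquad\text{so that}\qquad
\mathfrak m_{n+1}\le C^{n+1}\tau^{-6}\mathfrak m_n^2 .
\]
Thus $\mathfrak m_n\to0$ if $\mathfrak m_0\le c_0\tau^6$. By \eqref{e:decay}, this holds for $\tau=C|\log r|^{-1/18}$. Hence $p\le t+2\tau$ in $G_{r/2}$. The bound $p\ge t-2\tau$ is proved in the same way.
\end{proof}

\section{The nonlinear problem}\label{s:nl}

\subsection{Preliminary estimates}

Call a piecewise continuous field $p$ admissible if all its states $(p(0,y_2),p(y))$ are admissible. Write $V[p]$ for the corresponding values of $V$.

\begin{lemma}\label{l:comp}
Let $p$ and $\bar p$ be admissible fields, and let $\bar p$ have margin at least $\delta$. Suppose that $v=p-\bar p$ belongs to $C(\overline D)$ and tends uniformly to zero at infinity. Suppose also that $\osc_{I^\pm}v(y_1,\cdot)\le\omega$ for all $y_1$, and
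\[
\Big|\int_{I^\pm}(V[p]-V[\bar p])\,dy_2\Big|\le\omega\quad(y_1\le\ell),\qquad
\Big|\int_{I}(V[p]-V[\bar p])\,dy_2\Big|\le\omega\quad(y_1\ge\ell).
\]
If $\omega\le\omega_0(K,\delta)$, then $|v|\le C(K,\delta)\,\omega$. No lower bound on the margin of $p$ is required.
\end{lemma}
\begin{proof}
Let $(P,p)$ and $(P',p')$ be admissible states with $P\le P'$ and $p\ge p'$. Since $\Pi$ increases with $P$, the whole rectangle $[P,P']\times[p',p]$ is admissible. Hence $V(P,p)\ge V(P',p')$ by \eqref{e:mono}. Compare the state of $p$ in this way with the state of $\bar p$ shifted by $(c_1\tau,\tau)$ or by $(\tau,c_1\tau)$. For a fixed small $c_1>0$ and all small $\tau>0$, we find
\begin{align}
v(y)\ge\tau,\quad v(0,y_2)\le c_1\tau\quad&\Longrightarrow\quad V[p]-V[\bar p]\ge c_1\tau\ \text{ at }y,\label{e:c1}\\
v(0,y_2)\ge\tau,\quad v(y)\le c_1\tau\quad&\Longrightarrow\quad V[p]-V[\bar p]\le-c_1\tau\ \text{ at }y.\label{e:c2}
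\end{align}
The same holds with the signs of $v$ and of $V[p]-V[\bar p]$ reversed.

Let $\tau$ be a large fixed multiple of $\omega$, and suppose that $v(e_*)\ge2\tau$. Then $v\ge\tau$ on the section $y_1=\ell$. By \eqref{e:c1} and the hypothesis on that section, $v(0,\cdot)>c_1\tau$ somewhere in each of $I^+$ and $I^-$. Hence $v(0,\cdot)\ge c_1\tau/2$ on all of $I$. For large $y_1$, \eqref{e:c2} now gives $V[p]-V[\bar p]\le-c_1^2\tau/2$ on the whole section, which contradicts the hypothesis. The case $v(e_*)\le-2\tau$ is symmetric.

Thus $|v|\le C\omega$ on $y_1=\ell$. Applying \eqref{e:c2} on each half of this section gives $|v(0,\cdot)|\le C\omega$. Applying \eqref{e:c1} on an arbitrary section then gives $|v|\le C\omega$.
\end{proof}

\begin{lemma}\label{l:hyd}
Suppose that $\hat p^\pm$ has margin at least $\delta$ and solves the Hydraulic Problem, except that \eqref{e:hyd} holds with errors at most $\omega\le\omega_0(K,\delta)$. Then there is an exact solution with $|\bar p^\pm-\hat p^\pm|\le C\omega$.
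\end{lemma}
\begin{proof}
Consider the three equations
\[
\mathcal H^\pm(P^\pm,p_*)=h^\pm(\ell),\qquad \mathcal H^+(P^+,p_0)+\mathcal H^-(P^-,p_0)=h_\infty
\]
for $(P^+,P^-,p_*)$. Their Jacobian determinant is
\[
-\sum_\pm\mathcal H_P^\pm(P^\pm,p_*)\,\mathcal H_p^\mp(P^\mp,p_*)\,\mathcal H_P^\mp(P^\mp,p_0).
\]
By \eqref{e:mono}, it is at most $-c_0$ near $(\hat p^+(0),\hat p^-(0),\hat p^\pm(\ell))$. The inverse function theorem gives a solution within $C\omega$ of this point. With $P^\pm$ in place of $\bar p^\pm(0)$, solve \eqref{e:hyd} at each $x_1$, using $\mathcal H_p^\pm\ge c_0$. Since $\mathcal H^\pm(P,P)=|H^\pm|$, strict monotonicity in $p$ gives $\bar p^\pm(0)=P^\pm$. It also gives continuity at $\ell$ and the limit $p_0$.
\end{proof}

Fix a smooth nondecreasing function $\phi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $g_L=\phi(L-y_1)g$ for $L\ge0$, and $g_\infty=g$.

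\begin{lemma}\label{l:cpt}
Let $t_n\to t$, $p_{0,n}\to p_0$ and $L_n\to\infty$, where $L_n=\infty$ is allowed. Let $(w_n,p_n)$ solve the Reformulated Problem for $\mathcal D_{t_n}$, with its slopes cut off at $L_n$ and with $p_{0,n}$ in place of $p_0$. If all margins are at least $\delta$, then a subsequence converges uniformly in $D$ to a solution for $\mathcal D_t$.
\end{lemma}
\begin{proof}
Local compactness follows from \eqref{e:lin}. By \eqref{e:g} and \eqref{e:lin}, $w_n$ and $\osc_Ip_n(y_1,\cdot)$ tend to zero as $y_1\to\infty$, uniformly in $n$. Identity \eqref{e:width} holds with the width of the truncated nozzle. By \eqref{e:inf}, that width approaches its limit uniformly in $n$. Hence
\[
\int_I\big(V(P_n,p_n(y_1,y_2))-V(P_n,p_{0,n})\big)\,dy_2\to0\qquad(y_1\to\infty),
\]
uniformly in $n$. Since $V_p\ge c_0$ between these states, $p_n-p_{0,n}\to0$ at infinity uniformly in $n$. We may therefore pass to the limit.
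\end{proof}

\subsection{Existence}\label{s:ex}

Let $\bar p^\pm$ be as in Theorem~\ref{t:main}(a). We deform the problem by introducing the geometry gradually from left to right. For $0\le L<\infty$ put $\bar p_L=\bar p^\pm(\min\{y_1,L\})$ in $D^\pm$. This field may jump on $\Gamma$ when $L<\ell$, but $\bar p_L-\bar p_L(\infty)$ does not.

Let $X$ be the space of pairs in $C(\overline D)^2$ that tend uniformly to zero at infinity. Let $\mathcal O=\{(w,v)\in X:\|w\|_\infty<1,\ \|v\|_\infty<r\}$. We fix $r$ so small that, for small $\eps$, the field $\bar p_L+v$ has margin at least $\delta/2$ on $\overline{\mathcal O}$.

For $(w,v)\in\overline{\mathcal O}$, form $A$ from $(w,\bar p_L+v)$. Let $(\tilde w,\tilde p)$ be given by Lemma~\ref{l:lin} with boundary data $g_L$ and $F=0$. By \eqref{e:lin}, it converges exponentially at infinity. Define
\[
\mathcal S_L(w,v)=\big(\tilde w,\ \tilde p-\tilde p(\infty)-\bar p_L+\bar p_L(\infty)\big)\in X .
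\]
For bounded $L$, the range is relatively compact by \eqref{e:lin}. Compactness and linear uniqueness imply continuity in $(L,w,v)$. Also $\mathcal S_0=0$.

At a fixed point, $w$ and $p=\bar p_L+v$ solve \eqref{e:cons} in $D^\pm$. We have $|w|\le\eps$, and $\osc_{I^\pm}v\le C\eps^\sigma$ by \eqref{e:g} and \eqref{e:lin}. Integrating \eqref{e:cons} gives
\[
\int_{I^\pm}V[p]\,dy_2=h^\pm(\min\{y_1,L\})+O(\eps)\qquad(y_1\le\ell),
\]
and the same with $I$ and $h$ for $y_1\ge\ell$. By \eqref{e:hyd}, these relations also hold for $\bar p_L$. Lemma~\ref{l:comp} yields $|v|\le C\eps^\sigma<r$.

There is thus no fixed point on $\partial\mathcal O$. The Leray--Schauder degree equals one for every $L$, so fixed points exist. Letting $L\to\infty$ in Lemma~\ref{l:cpt}, we obtain a solution of the Reformulated Problem with margin at least $\delta/2$ and $|p-\bar p^\pm|\le C\eps^\sigma$.

\subsection{Uniqueness}\label{s:un}

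Keep the hypotheses of Theorem~\ref{t:main}(a).

\step{Step 1. Every solution is close to the hydraulic one.}
Let $(w,p)$ be any solution. The maximum principle and \eqref{e:apriori} give $|w|\le\eps$ and $|u_2|\le C\eps$. Average $p_{y_2}=-\partial_{y_1}u_2$ over a $y_1$-interval of length $\sqrt\eps$. The averaged pressure then oscillates by at most $C\sqrt\eps$ on $I^\pm$. Proposition~\ref{p:mod} gives
\[
\osc_{I^\pm}p(y_1,\cdot)\le C|\log\eps|^{-1/18}\qquad(y_1\ge0).
\]
The widths are bounded, by \eqref{e:hyd}. Hence \eqref{e:width} and \eqref{e:hyd} show that the integrals in Lemma~\ref{l:comp} are $O(\eps^2)$. That lemma gives $|p-\bar p^\pm|\le C|\log\eps|^{-1/18}$. None of these constants depends on the solution. For small $\eps_0$, every solution therefore has margin at least $\delta/2$.

\step{Step 2. The difference of two solutions.}
Put $z=w_1-w_2$, $v=p_1-p_2$ and $\mathfrak d=\|z\|_\infty+\|v\|_\infty$. Then $z=0$ on $\partial D$ and
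\[
\nabla^\perp v=A_1\nabla z+F,\qquad F=(A_1-A_2)\nabla w_2,\qquad \|F\|_{L^s(D_\xi)}\le C\eps^\sigma\mathfrak d .
\]
By \eqref{e:lin}, $|z|+\osc_{I^\pm}v\le C\eps^\sigma\mathfrak d$. Subtracting the identities \eqref{e:width} bounds the integrals of $V[p_1]-V[p_2]$ by $C\eps\mathfrak d$. Lemma~\ref{l:comp} now gives $\mathfrak d\le C\eps^\sigma\mathfrak d$, so $\mathfrak d=0$.

\subsection{Continuation to large data}\label{s:cont}

Assume \eqref{e:back}. For $t\le t_0$, with $t_0>0$ small, Lemma~\ref{l:hyd} applies to $\mathcal D_t$ with $\hat p^\pm\equiv p_0$. By Section~\ref{s:un}, all solutions for $t\le t_0$ have margin at least some $\delta_0>0$. For $\delta<\delta_0$, let $t_\delta$ be the least $t$ for which there is a solution with margin exactly $\delta$, and put $t_\delta=1$ if there is none. The minimum is attained by Lemma~\ref{l:cpt}, and $t_\delta\ge t_0$.

Fix $t'<t_\delta$. Define $\mathcal S_L$ as in Section~\ref{s:ex} for the data $\mathcal D_t$, with the constant $p_0$ in place of $\bar p_L$. Consider it on the set of $(t,w,v)\in[0,t']\times X$ for which $\|w\|_\infty<\sup|g|+1$ and $p_0+v$ has margin greater than $\delta$. This set is bounded and relatively open.

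A fixed point on its boundary has margin exactly $\delta$. By Lemma~\ref{l:cpt} and the definition of $t_\delta$, there is none for large $L$. The map vanishes at $t=0$, so the degree is one for every $t\le t'$. Letting $L\to\infty$ and then $t'\to t_\delta$, we obtain solutions with margin at least $\delta$ for all $t\le t_\delta$.

If $t_\delta=1$ for some $\delta$, the first alternative of Theorem~\ref{t:large}(b) holds. Otherwise choose $\delta_n\to0$ such that $t_{\delta_n}$ converges. The second alternative then holds with $t_*=\lim t_{\delta_n}\ge t_0$.

\section{Recovery of the flow and proofs of Theorems~\ref{t:main} and~\ref{t:large}}\label{s:rec}

Let $(w,p)$ solve the Reformulated Problem. Following \cite[Section~6]{CYZ}, define $\rho$ and $q$ by \eqref{e:state}, and put
\[
u=\frac{q\,(1,w)}{\sqrt{1+w^2}},\qquad
\varphi(y)=\int_0^{y_2}\frac{d\xi}{\rho_\inl u_{1,\inl}}+\int_0^{y_1}w(\xi,y_2)\,d\xi .
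\]
By \eqref{e:cons}, $\nabla\varphi=(w,1/(\rho u_1))$. Since $w=g$ on $\partial D$, the boundary values of $\varphi$ are $W^\pm$ and $\zeta^\pm$. Its two traces on $\Gamma$ agree and define $\eta$, with $\eta'=w(\cdot,0)$. By Proposition~\ref{p:reg}, $y\mapsto(y_1,\varphi(y))$ is a bi-Lipschitz map of $D^\pm$ onto $\Omega^\pm$ with $C^\nu$ derivative, and $U$ solves the Main Problem. Together with Lemma~\ref{l:equiv}, this shows that the two problems are equivalent.

The map preserves the first coordinate, so it preserves $[\,\cdot\,]_{\nu,\beta}$ up to constants. For small $\eps$, \eqref{e:reg} bounds $P$ in $C^{1,\nu}$, and then \eqref{e:state} gives $\|U\|_{\nu,0}\le C$. Since $u_2=u_1w$, \eqref{e:reg} also gives \eqref{e:main}. With Sections~\ref{s:ex} and~\ref{s:un}, this proves Theorem~\ref{t:main}(a).

For (b), let $\hat p^\pm$ be the traces of $p$ on $y_2=0$. By \eqref{e:lin} and \eqref{e:width}, they have margin at least $\delta-C\eps^\sigma$ and satisfy \eqref{e:hyd} up to $C\eps^\sigma$. Hence Lemma~\ref{l:hyd} applies. Part (c) is the last assertion of Proposition~\ref{p:reg}.

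By \eqref{e:apriori}, the map $x\mapsto y$ is Lipschitz on $\Omega^\pm$ with a constant independent of the margin. Thus Proposition~\ref{p:mod} gives Theorem~\ref{t:large}(a). Part (b) was proved in Section~\ref{s:cont}.\qed

\section{Proof of Theorem~\ref{t:non}}\label{s:non}

Lemma~\ref{l:comp} rests on the fact that the pressure at the trailing edge increases with the inlet pressure. We reverse this dependence by a slow expansion followed by a slightly rounded corner of the wall. A very thin lower stream takes on the pressure at the corner. It is later brought almost to rest, so that its total pressure determines $p_0$.

\step{Step 1. The states.}
Take $H^+=1$ and $u_{1,\inl}=1/\rho_\inl=1+x_2$ on $I_0^+$, with $u_{2,\inl}=0$. Then $m_+=1$, and the inlet is subsonic for every constant pressure $P\ge2$. The total pressure is smallest on $y_2=0$, where it equals
\[
\Pi^+(P)=P\Big(1+\frac{\gamma-1}{2\gamma P}\Big)^{\gamma/(\gamma-1)} .
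\]
By \eqref{e:state}, $\rho_\inl q^2-y_2$ does not depend on $y_2$, and it vanishes for $p=\Pi^+(P)$. Hence
\[
\mathcal H_{\max}(P):=\mathcal H^+(P,\Pi^+(P))=\Big(\frac P{\Pi^+(P)}\Big)^{1/\gamma}\int_0^1\sqrt{1+1/y_2}\,dy_2
\]
is finite and strictly increasing. Put $h_1=\mathcal H_{\max}(2)>1$.

For $P>2$, define $p_\I(P)\in(P,\Pi^+(P))$ by $\mathcal H^+(P,p_\I)=h_1$. By \eqref{e:mono}, $p_\I'>0$. The Mach number $M_\I(P)$ of this state on $y_2=0$ is positive and tends to zero as $P\downarrow2$. We can therefore fix $P_1>2$ with $M_\I'(P_1)>0$.

On the same streamline, define $p_\II(P,T)$ by
\begin{equation}\label{e:ode}
\partial_Tp_\II=-\frac{\rho q^2}{\sqrt{1-M^2}},\qquad p_\II(P,0)=p_\I(P).
\end{equation}
Its Mach number $M_\II$ is determined by
\[
\int_{M_\I(P)}^{M_\II(P,T)}\frac{\sqrt{1-M^2}}{M(1+\frac{\gamma-1}2M^2)}\,dM=T .
\]
The integrand vanishes at $M=1$. Hence $\partial_PM_\II(P_1,T)\to+\infty$ as $M_\II\to1$. Since $p_\II=\Pi^+(1+\frac{\gamma-1}2M_\II^2)^{-\gamma/(\gamma-1)}$, we can fix $T_1>0$ with $M_\II(P_1,T_1)<1$ and
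\[
\partial_Pp_\II(P_1,0)>0>\partial_Pp_\II(P_1,T_1).
\]

Fix $\Pi_*\in(p_\I(P_1),\Pi^+(P_1))$. For $T\in[0,T_1]$, give the lower stream constant inlet values $u_{1,\inl}=1/\rho_\inl=u_T$ and $u_{2,\inl}=0$. Choose $u_T$ so that its total pressure is $\Pi_*$ when its inlet pressure is $p_\II(P_1,T)$. This inlet state is subsonic because $\Pi_*<\Pi^+(P_1)$.

Let $\Pi^-(P,T)$ be the total pressure of the lower stream when its inlet pressure is $p_\II(P,T)$. Thus $\Pi^-(P_1,T)=\Pi_*$. By \eqref{e:mono}, we can fix $P_2>P_1$ so close to $P_1$ that
\begin{equation}\label{e:sign}
\Pi^-(P_2,0)>\Pi_*>\Pi^-(P_2,T_1),\qquad p_\I(P_i)<\Pi^-(P_i,T)<\Pi^+(P_i)
\end{equation}
for $i=1,2$ and all $T\in[0,T_1]$. We may also assume that, for some $\delta>0$, the following states have margin greater than $2\delta$:
\begin{itemize}
\item $(P_i,p)$ with $P_i\le p\le\Pi^-$, on all upper streamlines;
\item $(P_i,p)$ with $p_\II\le p\le p_\I$, on the upper streamline $y_2=0$;
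\item $(p_\II,p)$ with $p_\II\le p\le p_\I$, in the lower stream.
\end{itemize}
Here and below, $p_\I$, $p_\II$ and $\Pi^-$ are evaluated at $(P_i,T)$.

\step{Step 2. The geometry and a modified problem.}
Let $h_2=\mathcal H_{\max}(P_2)+2$. For large $N$ and $L\ge2N$, set $\ell=N$, $H^-=-e^{-N}$ and
\begin{gather*}
\zeta^-=0,\qquad \zeta^+=N^{-2}\sin^2(\pi x_1/N),\\
W^+=1+(h_1-1)\phi(x_1/N)+h_2\phi(x_1/L-1),\\
(W^-)'=-\frac{\pi T}N\,\phi\big(e^N(x_1-N)\big)\,\phi(N+2-x_1).
\end{gather*}
These data satisfy the assumptions of the Main Problem, with $\eps\le C/N$. The domain $D$ has $m_-=e^{-N}$ and does not depend on $T$.

Replace $A$ by $\hat A=\chi A+(1-\chi)\mathrm{Id}$, where $\chi$ is a smooth cutoff in the state variables. For $y_1<L$, we take $\chi=1$ if $|w|\le1$ and the margin is at least $\delta$. We take $\chi=0$ unless $|w|<2$ and the state is admissible with margin above $\delta/2$. For $y_1>L$, use $e^{-2N}$ in place of $\delta$. The matrix $\hat A$ is defined for all $(w,p,P)$, uniformly elliptic, Lipschitz in these variables, and diagonal at $w=0$.

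Let $X'$ be the space of pairs in $C(\overline D)^2$ with constant limits at infinity. For $i=1,2$, map $(w,p)\in X'$ to the solution of the linear problem with matrix $\hat A$ and data $g$, normalized by $\tilde p(0,1)=P_i$. By Lemma~\ref{l:lin}, these maps are continuous on $[0,T_1]\times X'$ and have relatively compact range.

We use the continuation theorem of Leray--Schauder and Browder \cite{LS,Bro}. It states that, for such a family of maps of a Banach space, the fixed points contain a connected set meeting both ends of the parameter interval. Applied to the product of our two maps, it gives a connected set $\mathscr C$ of triples
\[
\big(T,(w^1,p^1),(w^2,p^2)\big)
\]
that meets both $T=0$ and $T=T_1$.

We claim that, if first $N$ and then $L$ is large, every fixed point satisfies $\hat A=A$, and $p^i(\infty)$ is as close as we wish to $\Pi^-(P_i,T)$. To prove this uniformly, we argue along arbitrary sequences of fixed points. We pass to subsequences freely, so that $i$ is fixed and $T$ converges.

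\step{Step 3. The limit $N\to\infty$ for $y_1\le L-2$.}
Here the ellipticity of $\hat A$ is independent of $N$ and $L$. Put $r(y)=\min\{1,|y-e_*|+e^{-N}\}$. Then $|g|+r|g'|\le C/N$ and $|w|\le C/N$. Let $y$ lie outside the lower channel $(0,N)\times I^-$, and dilate by $1/r(y)$ about $y$. Caccioppoli's inequality and \eqref{e:meyers} bound the gradients of $Nw$ and $Np$ in $L^s$ on the component of a fixed ball that contains $y$. With the lower channel removed, the dilated domains are uniformly Lipschitz. Hence $Nw$ and $Np$ have bounded H\"older seminorms at the scale $r(y)$.

On three sides of the lower channel $w=0$, so the gradient decays exponentially there on the scale $e^{-N}$. The same argument applies on the unit scale for $N+3<y_1<L-2$. Therefore
\begin{equation}\label{e:flat}
\osc_{(0,N)\times I^-}p+\osc_{N+1<y_1<L-2}p+\sup_{I^+}|P-P_i|\le\frac CN,\qquad \osc_{I^-}P\le Ce^{-c_0e^N}.
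\end{equation}

\emph{The upper channel.} By the H\"older bound, $p(N\tau,1)$ converges uniformly on $[0,1]$ to a Lipschitz function $\bar p(\tau)$ with $\bar p(0)=P_i$. Let $\tau_N\to\tau\in(0,1)$, and translate by $N\tau_N$. The pair $(Nw,N(p-p(N\tau_N,1)))$ converges locally uniformly to a solution $(\hat w,\hat p)$ on $\mathbb R\times I^+$. The limiting matrix is $\hat A$ at $(w,p,P)=(0,\bar p(\tau),P_i)$. It is diagonal and depends only on $y_2$.

The function $\hat w$ is bounded and has boundary values $0$ and $(h_1-1)\phi'(\tau)$. By uniqueness it is independent of $y_1$, so $\hat p_{y_1}=\hat A^{22}\hat w_{y_2}$ is constant. This identifies the limit of $N$ times the increment of $p$ over a unit step. Summing the increments gives
\begin{equation}\label{e:slow}
\bar p'\int_{I^+}\frac{dy_2}{\hat A^{22}}=(h_1-1)\phi' .
\end{equation}
For the true matrix, $1/A^{22}=V_p$ at $w=0$, and the equation is solved by $\mathcal H^+(P_i,\bar p)=1+(h_1-1)\phi$. This solution stays in the region where $\hat A=A$. By uniqueness for \eqref{e:slow}, it is $\bar p$. In particular, $P_i\le\bar p\le p_\I=\bar p(1)$.

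\emph{The corner.} In the same way, $p(N,e^{-N\tau})$ converges uniformly on $[0,1]$ to a Lipschitz function $\check p(\tau)$ with $\check p(0)=p_\I$. Let $\tau_N\to\tau\in(0,1)$, and dilate by $e^{N\tau_N}$ about $e_*$. The lower stream collapses onto the boundary. In the limit we obtain a solution on the upper half-plane with a constant diagonal matrix $\operatorname{diag}(\hat b,1/\hat a)$. By the H\"older bound, $\hat w$ equals $0$ on the negative axis and $-\pi T$ on the positive axis. It is bounded, so with $z=y_1+\mathrm i\sqrt{\hat a\hat b}\,y_2$,
\[
\hat w=T(\arg z-\pi),\qquad \hat p=T\sqrt{\hat b/\hat a}\,\log|z|+\text{const}.
\]
Summing the increments over steps $1/N$ in $\tau$ gives $\check p'=-T\sqrt{\hat b/\hat a}$. For the true matrix, $\sqrt{b/a}=\rho q^2/\sqrt{1-M^2}$. By \eqref{e:ode} and uniqueness, $\check p(\tau)=p_\II(P_i,T\tau)$.

With \eqref{e:flat}, this shows that $p=p_\II+o(1)$ throughout the lower channel, and that $p=p_\I+o(1)$ for $N+1\le y_1\le L-2$. In the rest of the region $|y_1-N|\le1$, the pressure is within $o(1)$ of $[p_\II,p_\I]$, and it is $p_\I+o(1)$ at any fixed distance from $e_*$. By the choice of $\delta$, the margin exceeds $3\delta/2$ for $y_1\le L-2$ when $N$ is large.

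\step{Step 4. The limit $L\to\infty$ with $N$ fixed.}
Lemma~\ref{l:lin} now applies with constants depending on $N$. The inlet pressures $P$ converge uniformly along a subsequence. For $\xi\ge L-3$, the left side of \eqref{e:lin} is at most $C_N/L$, and it decays exponentially beyond $2L$. The argument for \eqref{e:slow} shows that $p(L+L\tau,\cdot)$ converges uniformly to a solution of
\[
\bar p'\int_I\frac{dy_2}{\hat A^{22}}=h_2\phi'\ \text{ on }[0,1],\qquad \bar p(0)=p_\I+o(1),
\]
and that $p(\infty)\to\bar p(1)$. Here $o(1)$ still refers to $N\to\infty$. For the true matrix, the equation says that $\int_IV(P,\bar p)\,dy_2$ increases by $h_2\phi$.

Let $\Pi_N$ be the least total pressure in the lower stream. By Step~3, $\Pi_N=\Pi^-+o(1)$. By \eqref{e:flat}, the total pressure varies across that stream by much less than $e^{-3N}$. For $\bar p(0)\le p\le\Pi_N-e^{-3N}$ and large $N$, we therefore have the following:
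\begin{itemize}
\item all states have margin at least $c_0e^{-3N/2}>2e^{-2N}$;
\item the upper stream has width at most $h_2-1$;
\item the lower stream has width comparable to $e^{-N}(\Pi_N-p)^{-1/2}$.
\end{itemize}
At the right endpoint of this range, the last quantity is $e^{N/2}$. The solution of the true equation thus stays in the range, and so it equals $\bar p$. At $\tau=1$ the lower stream has width at least one, which forces $\Pi_N-\bar p(1)\le Ce^{-2N}$. This proves the claim.

\step{Step 5. Conclusion.}
By the claim and \eqref{e:sign}, the continuous function $p^2(\infty)-p^1(\infty)$ on $\mathscr C$ is positive where $T=0$ and negative where $T=T_1$. It vanishes at some point of $\mathscr C$. Let $p_0$ be the common limit at that point.

Both pairs then solve the Reformulated Problem with the same data, and they give solutions of the Main Problem by Section~\ref{s:rec}. They are different because $p^1(0,1)=P_1\ne P_2=p^2(0,1)$. Finally, $p_0$ is close to $\Pi_*$, so it exceeds the inlet pressure of the first solution. That inlet is subsonic, and \eqref{e:back} follows.\qed

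\end{document}
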